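\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{examp}[thm]{Example}

\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\Fact}{Fact}
\newcommand{\id}{\mathrm{id}}
\newcommand{\sd}{\mathbin{\triangle}}

\begin{document}

\title[Wigner's Theorem for an Infinite Set: A Short Proof]{A Short Proof of Wigner's Theorem for an Infinite Set}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The ways of splitting a set $X$ into a product of two factors form an orthomodular poset $\Fact(X)$, a counterpart of the lattice of closed subspaces of a Hilbert space. Harding proved an analogue of Wigner's theorem for this poset: when $X$ is infinite, its automorphism group is the permutation group of $X$. His proof is long and depends on a difficult theorem about sets with $27$ elements.

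We give a short, self-contained proof. It recovers $X$ from the upper bounds of pairs of atoms, and the only finite case whose structure is needed is that of a set with four elements. The argument applies to every order isomorphism between two such posets, and so it also answers, for infinite sets, two questions of Harding.
\end{abstract}

\maketitle

\section{Introduction}

In quantum logic a system is described by the orthomodular lattice of closed subspaces of a complex Hilbert space. In dimension at least three, every automorphism of this lattice comes from a unitary or anti-unitary operator. This is Wigner's theorem in the form due to Uhlhorn \cite{Uhlhorn}. To choose a closed subspace is to split the space into two orthogonal factors, and Harding \cite{H96} found that splittings into two factors form an orthomodular poset for many other structures, bare sets among them. For a set $X$ this poset is written $\Fact(X)$. In \cite{H18} he determined its automorphisms when $X$ is infinite. Our aim is a short proof of his theorem, which we obtain in the following stronger form.

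\begin{mainthm}
Let $X$ and $W$ be infinite sets. Every order isomorphism from $\Fact(X)$ to $\Fact(W)$ is induced by a unique bijection from $X$ to $W$. In particular, the natural map $\Gamma$ from the permutation group $\Perm(X)$ to the automorphism group of the orthomodular poset $\Fact(X)$ is an isomorphism.
\end{mainthm}

The second assertion is the main theorem of \cite{H18}, and the proof there is the only earlier one we know. It uses the theorem of Hannan and Harding \cite{HH} on $27$-element sets to pass from an automorphism of $\Fact(X)$ to one of a poset of equivalence relations. From this it builds maps of $4$-element sets, then of $2$-element sets, and finally of points. We need neither the $27$-element theorem nor the intermediate poset. We work with the atoms of $\Fact(X)$ that consist of a division of $X$ into two halves and a matching between the halves. The upper bounds of pairs of these atoms reveal when two of them have the same matching, when they have the same halves, and when they differ by the exchange of two matched points. These exchanges determine the points of $X$.

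Several ingredients are borrowed. Treating the two components of a decomposition separately is the plan of \cite{HH,H18}, and it has precedents in the work of Ovchinnikov \cite{Ovchinnikov} and Chevalier \cite{Chevalier} on posets of projections. The description of intervals is due to Harding and Yang \cite{HY}. From \cite{H18} we take the use of eight-element intervals, the recovery of an element from the atoms beneath it, and the idea of linking atoms by factoring a permutation into involutions. Recovering points from intersecting edges goes back to Whitney \cite{Whitney}. Our last step, which builds local bijections and then compares them, is close to Pankov's treatment of the infinite Johnson graph \cite[Section~3]{Pankov}. We prove what we use of all these. The saving comes mainly from the three tests by upper bounds in Propositions~\ref{second}, \ref{first} and~\ref{flip}.

Sections~2 and~3 collect elementary facts about $\Fact(X)$ and about matchings. Section~4 states the two steps of the proof and derives the Main Theorem from them. The first step is carried out in Sections~5 and~6, and the second in Section~7. Section~8 returns to the questions raised in \cite{H18}.

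\section{Preliminaries about $\Fact(X)$ and its intervals}

Throughout, $X$ and $W$ are infinite sets, while $Y$ and $Z$ are non-empty sets of any size. As in \cite{H18}, the axiom of choice is assumed. The least and greatest equivalence relations on a set are $\Delta$ and $\nabla$, and equivalence classes are called blocks.

\begin{defn}
A \emph{factor pair} of $Y$ is a pair $(\theta,\theta')$ of equivalence relations on $Y$ with $\theta\cap\theta'=\Delta$ and $\theta\circ\theta'=\nabla$. Equivalently, each block of $\theta$ meets each block of $\theta'$ in exactly one point. The \emph{degree} of the pair is the number of blocks of $\theta$, which is also the size of each block of $\theta'$. On the set $\Fact(Y)$ of factor pairs put $(\theta,\theta')^\perp=(\theta',\theta)$ and
\[(\theta,\theta')\leq(\phi,\phi')\quad\mbox{iff}\quad \phi\subseteq\theta,\quad \theta'\subseteq\phi',\quad \phi\circ\theta'=\theta'\circ\phi.\]
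\end{defn}

This is an orthomodular poset with bounds $0=(\nabla,\Delta)$ and $1=(\Delta,\nabla)$ \cite{H96}. We use only that it is a bounded poset on which $\perp$ is an order reversing involution. A bijection $\sigma:X\to W$ carries relations on $X$ to relations on $W$, and so induces an isomorphism of orthomodular posets
\[\Gamma(\sigma)(\theta,\theta')=(\sigma(\theta),\sigma(\theta')).\]
Clearly $\Gamma$ respects composition.

An identification $X=Y\times Z$ gives the factor pair $(\Delta\times\nabla,\nabla\times\Delta)$, where products of relations are taken coordinatewise. Its components have the blocks $\{y\}\times Z$ and $Y\times\{z\}$ respectively. It has degree $|Y|$, and it equals $1$ iff $|Z|=1$. Every factor pair $(\phi,\phi')$ is given in this way, with $Y=X/\phi$ and $Z=X/\phi'$. The next result is the part of \cite{HY} that we need.

\begin{prop}\label{interval}
Let $e$ be given by $X=Y\times Z$. Then $(\mu,\nu)\mapsto(\mu\times\nabla,\nu\times\Delta)$ is a degree preserving bijection from $\Fact(Y)$ onto the interval $[0,e]$.
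\end{prop}

\begin{proof}
Write $e=(\phi,\phi')$, and let $\theta,\theta'$ be equivalence relations on $X$. The inclusion $\phi\subseteq\theta$ says that $\theta=\mu\times\nabla$ for an equivalence relation $\mu$ on $Y$. The inclusion $\theta'\subseteq\phi'$ says that $\theta'$ consists of an equivalence relation $\nu_z$ on each copy $Y\times\{z\}$ of $Y$. In that case $\theta'\circ\phi$ relates $(y,z)$ to $(y',z')$ iff $y\,\nu_z\,y'$, and $\phi\circ\theta'$ relates them iff $y\,\nu_{z'}\,y'$. So the two composites agree iff all $\nu_z$ equal a single $\nu$, that is, iff $\theta'=\nu\times\Delta$. Finally, blocks $M\times Z$ and $N\times\{z\}$ meet in $(M\cap N)\times\{z\}$, so $(\mu\times\nabla,\nu\times\Delta)$ is a factor pair iff $(\mu,\nu)$ is. The two pairs have the same degree.
\end{proof}

\begin{defn}
A \emph{bipartition} of a set is an equivalence relation with two blocks of equal cardinality. We write it as $[A]$, where $A$ is either block. A \emph{matching} is a permutation $s$ with $s^2=\id$ and no fixed points. Its orbits are its \emph{edges}, and we identify $s$ with the equivalence relation that has these as blocks. We say $s$ \emph{crosses} $[A]$ if $sA$ is the complement of $A$. A \emph{$2$-atom} is a factor pair of degree $2$.
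\end{defn}

The $2$-atoms are thus the pairs $(\theta,s)$ where $s$ is a matching that crosses the bipartition $\theta$. Every bipartition and every matching occurs in a $2$-atom, and $\Gamma(\sigma)(\theta,s)=(\sigma(\theta),\sigma s\sigma^{-1})$. If $e$ is given by $X=Y\times Z$, then for a $2$-atom of $X$ Proposition~\ref{interval} reads
\begin{equation}\label{below}
([A],s)\leq e\quad\mbox{iff}\quad A=A_0\times Z\ \mbox{ and }\ s=s_0\times\id
\end{equation}
for some subset $A_0$ and some permutation $s_0$ of $Y$. In this case $([A_0],s_0)$ is a $2$-atom of $Y$.

\begin{examp}\label{four}
A set $Y$ with four elements has three matchings $s_1,s_2,s_3$. With the identity they form a Klein four-group, which is transitive on $Y$. As equivalence relations they are also the three bipartitions of $Y$, and any two of them intersect in $\Delta$. So $\Fact(Y)$ consists of $0$, $1$, and the six $2$-atoms $(s_i,s_j)$ with $i\neq j$.
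\end{examp}

The next two results correspond to parts of Propositions~6.4 and~5.2 of \cite{H18}.

\begin{prop}\label{degrees}
An element $e$ of $\Fact(X)$ has degree $4$ iff $[0,e]$ has exactly eight elements. An element $a$ is a $2$-atom iff $0<a<e$ for some $e$ of degree $4$. Hence order isomorphisms preserve both properties.
\end{prop}

\begin{proof}
Let $e$ be given by $X=Y\times Z$, so that $[0,e]$ has as many elements as $\Fact(Y)$. This number is at most two if $|Y|$ is $1$ or a prime, and it is eight if $|Y|=4$. In every other case $Y$ can be arranged in a rectangular array, possibly infinite, with at least two rows and three columns. Let $\mu$ have the rows as blocks. Permuting three entries of one row gives six different column relations $\nu$, and so twelve factor pairs $(\mu,\nu)$ and $(\nu,\mu)$. This proves the first claim.

By Example~\ref{four}, anything strictly between $0$ and an element of degree $4$ is a $2$-atom. Conversely, a $2$-atom is given by $X=\{0,1\}\times Z$ with $Z$ infinite. Writing $Z=\{0,1\}\times Z'$ puts it beneath the element of degree $4$ given by $X=\{0,1\}^2\times Z'$.
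\end{proof}

\begin{prop}\label{determine}
If $e,d\in\Fact(X)$ have the same $2$-atoms beneath them and $e$ has infinite degree, then $e=d$.
\end{prop}

\begin{proof}
Let $e=(\phi,\phi')$ be given by $X=Y\times Z$. Since $Y$ is infinite, any two distinct points of $Y$ form an edge of $s_0$ for some $2$-atom $([A_0],s_0)$ of $Y$, and then $[A_0]$ separates them. By \eqref{below} there are infinitely many $2$-atoms beneath $e$, the intersection of their first components is $\phi$, and the union of their second components is $\phi'$. As $[0,d]$ is infinite, $d$ also has infinite degree, and the same description applies to it.
\end{proof}

\section{Preliminary results about bipartitions and matchings}

\begin{defn}
The \emph{cells} of two bipartitions $[A]$ and $[B]$ of $X$ are the sets
\[A\cap B,\qquad X\setminus(A\cup B),\qquad A\setminus B,\qquad B\setminus A.\]
The first two are \emph{opposite} to each other, as are the last two. The bipartitions are \emph{independent} if all four cells have cardinality $|X|$.
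\end{defn}

A matching crosses both bipartitions iff it interchanges each cell with its opposite.

\begin{prop}\label{independent}
For any bipartitions $\theta,\eta$ of $X$ there is a bipartition $\zeta$ independent of each. If a matching $s$ crosses $\theta$ and $\eta$, then $\zeta$ can be chosen so that $s$ crosses it too.
\end{prop}

\begin{proof}
Let $\theta=[A]$ and $\eta=[B]$. If one of the first two cells has cardinality less than $|X|$, then the last two both have cardinality $|X|$. Replacing $B$ by its complement if necessary, we may therefore assume that the first two have cardinality $|X|$. Choose $D\subseteq A\cap B$ and $E\subseteq X\setminus(A\cup B)$, each splitting its cell into two parts of cardinality $|X|$. Every block of $\theta$ or $\eta$ contains one of these two cells, so $\zeta=[(A\setminus D)\cup E]$ is independent of $\theta$ and of $\eta$. If $s$ is given, take $E=sD$.
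\end{proof}

\begin{prop}\label{rigid}
Let $\theta,\eta$ be independent bipartitions of $X$. If a permutation $\rho$ of $X$ commutes with every matching that crosses both, then $\rho=\id$.
\end{prop}

\begin{proof}
Suppose $\rho x\neq x$. Choose $y\neq\rho x$ in the cell opposite to that of $x$, and then $y'\notin\{x,y,\rho y\}$ in the cell opposite to that of $\rho x$. The cells have the same infinite cardinality, so the disjoint pairs $\{x,y\}$ and $\{\rho x,y'\}$ are edges of some matching $s$ that crosses $\theta$ and $\eta$. Then $s\rho x=y'\neq\rho y=\rho sx$.
\end{proof}

The last fact we need is well known, and Moran \cite{Moran} showed that four factors suffice. We include a proof since no bound is required.

\begin{prop}\label{generate}
Every permutation of an infinite set is a product of finitely many matchings.
\end{prop}

\begin{proof}
Index each cycle by $\mathbb{Z}$ or some $\mathbb{Z}/n\mathbb{Z}$ so that the permutation acts as $i\mapsto i+1$. This map is $i\mapsto -i$ followed by $i\mapsto 1-i$, so it is enough to treat permutations $u$ with $u^2=\id$.

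Call such a permutation \emph{ample} if it has infinitely many $2$-cycles and infinitely many fixed points. If $u$ has infinitely many $2$-cycles, dividing them into two infinite families writes $u$ as a product of two ample permutations. If it has finitely many, take an ample $v$ that moves only points fixed by $u$. Then $uv$ is ample and $u=(uv)v$. So we may assume that $u$ is ample. Group its $2$-cycles in pairs and its fixed points in pairs. Applying the identities
\[(a\,b)(c\,d)=(a\,c)(b\,d)\cdot(a\,d)(b\,c)\qquad\mbox{and}\qquad \id=(a\,b)\cdot(a\,b)\]
to all these groups at once writes $u$ as a product of two matchings.
\end{proof}

\section{Outline of the proof}

From now on $\alpha:\Fact(X)\to\Fact(W)$ is an order isomorphism. By Proposition~\ref{degrees} it restricts to a bijection between the $2$-atoms. Sections~5 and~6 show that it acts on their two components separately.

\begin{thm}\label{components}
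There are a bijection $f$ from the bipartitions of $X$ to those of $W$, and a bijection $g$ from the matchings of $X$ to those of $W$, such that $\alpha(\theta,s)=(f(\theta),g(s))$ for every $2$-atom $(\theta,s)$.
\end{thm}

Section~7 shows that $f$ and $g$ come from a map of points.

\begin{thm}\label{points}
There is a bijection $\sigma:X\to W$ such that $\alpha$ agrees with $\Gamma(\sigma)$ on all $2$-atoms.
\end{thm}

\begin{proof}[Proof of the Main Theorem from Theorem~\ref{points}]
The order automorphism $\delta=\Gamma(\sigma)^{-1}\circ\alpha$ of $\Fact(X)$ fixes every $2$-atom. By Proposition~\ref{determine} it fixes every element of infinite degree, and in particular it fixes $a^\perp$ for each $2$-atom $a$. If $e$ has finite degree, then $e^\perp$ has infinite degree, and for each $2$-atom $a$
\[a\leq e^\perp\iff e\leq a^\perp\iff\delta(e)\leq a^\perp\iff a\leq\delta(e)^\perp.\]
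Proposition~\ref{determine} gives $e^\perp=\delta(e)^\perp$, so $\delta$ fixes $e$ as well. Thus $\alpha=\Gamma(\sigma)$.

If also $\alpha=\Gamma(\tau)$, then $\tau^{-1}\sigma$ commutes with every matching of $X$, so $\tau=\sigma$ by Proposition~\ref{rigid}. Every automorphism of the orthomodular poset $\Fact(X)$ is an order isomorphism, so the case $W=X$ shows that the group homomorphism $\Gamma$ is bijective.
\end{proof}

\section{Preservation of second components}

Two $2$-atoms with the same matching can have upper bounds of many different degrees.

\begin{prop}\label{bounds}
Let $([A],s)$ and $([B],s)$ be $2$-atoms of $X$, and let $k,l,m$ be non-zero cardinals with $|A\cap B|=km$ and $|A\setminus B|=lm$. Then these atoms have an upper bound given by $X=Y\times Z$ with $|Y|=2(k+l)$ and $|Z|=m$.
\end{prop}

\begin{proof}
Take disjoint sets $K,L$ of sizes $k,l$ and a set $Z$ of size $m$. Identify $A\cap B$ with $K\times Z$ and $A\setminus B$ with $L\times Z$. For each $x\in A$, label $x$ by $(0,x)$ and $sx$ by $(1,x)$. This identifies $X$ with $Y\times Z$, where $Y=\{0,1\}\times(K\cup L)$. The matching $s$ changes only the digit $0$ or $1$. Membership in $A$, and in $B=(A\cap B)\cup s(A\setminus B)$, depends only on the coordinate in $Y$. Now apply \eqref{below}.
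\end{proof}

When the matchings differ, an upper bound of degree $4$ is very restrictive.

\begin{prop}\label{klein}
Suppose that $2$-atoms $(\theta,s)$ and $(\eta,t)$ with $s\neq t$ lie beneath an element $(\phi,\phi')$ of degree $4$. Then
\begin{enumerate}
\item $st$ is a matching;
\item the orbits of the group $\langle s,t\rangle$ are the blocks of $\phi'$, and so have four points each;
\item if $\theta\neq\eta$, then $\phi=\theta\cap\eta$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $(\phi,\phi')$ be given by $X=Y\times Z$ with $|Y|=4$. By \eqref{below} both atoms come from $2$-atoms of $Y$. By Example~\ref{four}, two distinct matchings of $Y$ have the third as their product and generate a transitive group, and two distinct bipartitions of $Y$ intersect in $\Delta$.
\end{proof}

We tell the two situations apart by the fact that $4$ does not divide $6$.

\begin{defn}
For $2$-atoms $a,b$ write $a\sim b$ if they have an upper bound of degree $4$, and also an upper bound $e$ such that $[0,e]$ contains no element of degree $4$.
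\end{defn}

By Proposition~\ref{interval}, the condition on $e$ says that its degree is finite and not divisible by $4$.

\begin{prop}\label{second}
Two $2$-atoms $a,b$ of $X$ have the same second component iff $a\sim c\sim b$ for some $2$-atom $c$.
\end{prop}

\begin{proof}
Let $a=(\theta,s)$ and $b=(\eta,s)$. Proposition~\ref{independent} gives a $2$-atom $c=(\zeta,s)$ with $\zeta$ independent of $\theta$ and of $\eta$. Apply Proposition~\ref{bounds} to $a$ and $c$ with $m=|X|$ and $l=1$, first for $k=1$ and then for $k=2$. This gives upper bounds of degrees $4$ and $6$. So $a\sim c$, and likewise $c\sim b$.

For the converse it is enough to show that $(\theta,s)\sim(\eta,t)$ implies $s=t$. If $s\neq t$, then every orbit of $\langle s,t\rangle$ has four points by Proposition~\ref{klein}. For any upper bound $(\psi,\psi')$ of the two atoms, each block of $\psi'$ is a union of these orbits. So the degree of every upper bound is infinite or divisible by $4$, contrary to the definition of $\sim$.
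\end{proof}

By Proposition~\ref{degrees}, both $\alpha$ and $\alpha^{-1}$ preserve $\sim$. This gives the following.

\begin{cor}\label{secondcor}
Two $2$-atoms have the same second component iff their images under $\alpha$ do.
\end{cor}

\section{Preservation of first components}

\begin{prop}\label{first}
Let $(\theta,s)$ and $(\eta,t)$ be $2$-atoms of $X$ with $s\neq t$. They have more than one upper bound of degree $4$ iff $\theta=\eta$ and $st$ is a matching.
\end{prop}

\begin{proof}
Suppose there is more than one such bound. By Proposition~\ref{klein}, $st$ is a matching. Also $\theta=\eta$, since otherwise parts (2) and (3) of that result would determine the bound.

Conversely, suppose $\theta=\eta=[A]$ and $u=st$ is a matching. Then $V=\{\id,s,t,u\}$ is a group and $uA=A$. Let $T$ contain one point from each edge of $u$ that lies in $A$. Then $A$ is the disjoint union of $T$ and $uT$, and its complement $sA$ is the disjoint union of $sT$ and $tT$. So $(v,z)\mapsto vz$ identifies $V\times T$ with $X$. Here $A=\{\id,u\}\times T$, and $s,t$ act on the coordinate in $V$ alone. By \eqref{below} we have an upper bound of degree $4$ whose first component has $T$ as a block. Replacing one point $z$ of the infinite set $T$ by $uz$ gives another choice $T'$. The sets $T$ and $T'$ are neither equal nor disjoint, so the resulting bounds are different.
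\end{proof}

\begin{proof}[Proof of Theorem~\ref{components}]
We claim that for $2$-atoms $(\theta,s)$ and $(\theta,t)$, the images $\alpha(\theta,s)$ and $\alpha(\theta,t)$ have the same first component. Suppose first that $st$ is a matching. Then $s\neq t$, and the two atoms have more than one upper bound of degree $4$. By Corollary~\ref{secondcor} and Proposition~\ref{degrees}, their images also have different second components and more than one upper bound of degree $4$. So the claim follows from Proposition~\ref{first}, applied in $W$.

In general, let $\theta=[A]$. The matchings that cross $\theta$ correspond, by restriction, to the bijections from $A$ to $X\setminus A$. By Proposition~\ref{generate} there are matchings $w_1,\ldots,w_n$ of $A$ with $t|_A=s|_A\,w_1\cdots w_n$. Let $s_i$ be the matching of $X$ with $s_i|_A=s|_A\,w_1\cdots w_i$, so that $s_0=s$ and $s_n=t$. The product $s_{i-1}s_i$ acts as $w_i$ on $A$ and as $s_{i-1}w_is_{i-1}$ on $X\setminus A$, so it is a matching. By the first case, all the $\alpha(\theta,s_i)$ have the same first component. This proves the claim.

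The claim and Corollary~\ref{secondcor} show that the equation $\alpha(\theta,s)=(f(\theta),g(s))$ defines maps $f$ and $g$. The same reasoning for $\alpha^{-1}$ provides their inverses.
\end{proof}

\section{Constructing a bijection from $X$ to $W$}

\begin{defn}
An \emph{edge} of a bipartition $\theta=[A]$ of $X$ is a $2$-element set $P$ with one point in each block. Exchanging these points gives the bipartition $\theta^P=[A\sd P]$, where $\sd$ is symmetric difference. We call $\theta^P$ a \emph{neighbor} of $\theta$.
\end{defn}

Since $X$ is infinite, different edges give different neighbors. Each edge $P$ of $\theta$ is an edge of some matching that crosses $\theta$, and any such matching also crosses $\theta^P$.

\begin{prop}\label{flip}
Two $2$-atoms $(\theta,s)$ and $(\eta,s)$ of $X$ have $1$ as their only upper bound iff $\eta=\theta^P$ for an edge $P$ of $s$.
\end{prop}

\begin{proof}
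Write $\theta=[A]$ and $\eta=[B]$, choosing the block $B$ so that $|A\cap B|=|X|$, and put $m=|A\setminus B|$. The set $A\sd B$ is the union of $m$ edges of $s$ and has infinite complement. So the second condition says that $m=1$.

If $m=0$, the two atoms coincide, and this atom is an upper bound other than $1$. If $m\geq 2$, Proposition~\ref{bounds} with $k=|X|$ and $l=1$ gives an upper bound with $|Z|=m$, and this is not $1$. If $m=1$ and $(\phi,\phi')$ is an upper bound, then $\phi\subseteq\theta\cap\eta$, so the singleton $A\setminus B$ is a block of $\phi$. All blocks of $\phi$ have the same size, so $(\phi,\phi')=1$.
\end{proof}

\begin{prop}\label{local}
For each bipartition $\theta$ of $X$ there is a bijection $\sigma_\theta:X\to W$ such that $f(\theta)=\sigma_\theta(\theta)$, and $g(s)=\sigma_\theta s\sigma_\theta^{-1}$ for every matching $s$ that crosses $\theta$.
\end{prop}

\begin{proof}
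By Proposition~\ref{flip}, two bipartitions are neighbors iff they are the first components of two $2$-atoms that share their second component and have $1$ as their only upper bound. So $f$ and $f^{-1}$ preserve neighbors. Hence there is a bijection $h$ from the edges of $\theta$ to the edges of $f(\theta)$ with
\[f(\theta^P)=f(\theta)^{h(P)}.\]

Let $P,Q$ be distinct edges of $\theta=[A]$. The sets $A\sd P$ and $A\sd Q$ differ by $P\sd Q$. If $P$ and $Q$ are disjoint, this difference has four points. If $P=\{x,y\}$ and $Q=\{x,y'\}$, it is $\{y,y'\}$, which is an edge of $\theta^P$. So $\theta^P$ and $\theta^Q$ are neighbors iff $P$ meets $Q$. The same holds in $W$, and therefore $P$ meets $Q$ iff $h(P)$ meets $h(Q)$.

Call the set of all edges through a point its \emph{star}. The edges of a bipartition form no triangle, so each family of pairwise intersecting edges lies in a star. Stars are infinite, and the stars of two different points share at most one edge. So the maximal families of pairwise intersecting edges are exactly the stars, one for each point. Thus there is a bijection $\sigma_\theta:X\to W$ such that $h$ carries the star of $x$ onto the star of $\sigma_\theta(x)$. It follows that $h(P)=\sigma_\theta(P)$ for every edge $P$ of $\theta$. A bipartition is determined by its edges, so $f(\theta)=\sigma_\theta(\theta)$.

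Now let $s$ cross $\theta$, and let $P$ be an edge of $s$. The $2$-atoms $(\theta,s)$ and $(\theta^P,s)$ have $1$ as their only upper bound, and hence so do their images $(f(\theta),g(s))$ and $(f(\theta)^{h(P)},g(s))$. By Proposition~\ref{flip}, $h(P)=\sigma_\theta(P)$ is an edge of $g(s)$. As this holds for every edge of $s$, we have $g(s)=\sigma_\theta s\sigma_\theta^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{points}]
Let $\theta$ and $\eta$ be independent. For each matching $s$ that crosses both, $\sigma_\theta s\sigma_\theta^{-1}=g(s)=\sigma_\eta s\sigma_\eta^{-1}$, so $\sigma_\eta^{-1}\sigma_\theta$ commutes with $s$. Proposition~\ref{rigid} gives $\sigma_\theta=\sigma_\eta$. By Proposition~\ref{independent}, any two bipartitions are independent of a common third, so all the $\sigma_\theta$ are equal to one bijection $\sigma$. Then for every $2$-atom $(\theta,s)$
\[\alpha(\theta,s)=(f(\theta),g(s))=(\sigma(\theta),\sigma s\sigma^{-1})=\Gamma(\sigma)(\theta,s).\qedhere\]
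\end{proof}

With the deduction in Section~4, this completes the proof of the Main Theorem.

\section{Concluding remarks}

Harding asked when $\Fact(Y)$ and $\Fact(Z)$ are isomorphic, and whether every order automorphism of $\Fact(Y)$ respects the orthocomplementation \cite[Questions~12.1 and~12.4]{H18}. Since $\Fact(Y)$ is finite exactly when $Y$ is, the Main Theorem settles both questions in the infinite case.

\begin{cor}
Let $X$ be an infinite set and $Y$ a non-empty set.
\begin{enumerate}
\item $\Fact(X)$ and $\Fact(Y)$ are isomorphic, as posets or as orthomodular posets, iff $|X|=|Y|$.
\item Every order automorphism of $\Fact(X)$ preserves $\perp$.
\end{enumerate}
\end{cor}

Our argument does not cover finite sets. For example, Proposition~\ref{second} needs upper bounds of both degrees $4$ and $6$ for the same pair of atoms. These do not exist for an $8$-element set, where the theorem in fact fails \cite{HH}. Hannan and Harding conjecture in \cite{HH} that it holds for a finite set whose cardinality has at least three odd prime factors, counted with multiplicity. As far as we know, this remains open apart from the case of $27$ elements.

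\end{document}
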